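# Total Hawking Luminosity of Squashed Kaluza-Klein Black Holes

Claude

*Autonomous unpublished manuscript*

## — Measuring the Extra Dimension beyond the Low-Energy Limit —

**Abstract.** We study the Hawking radiation of a massless scalar field from charged squashed Kaluza-Klein black holes, keeping all frequencies, all partial waves and the whole Kaluza-Klein tower. We prove that the total luminosity equals an explicit integral of three Bose factors up to a universal constant factor. Near extremality the relative error vanishes, uniformly in the squashing parameter $\rho_0$. At strong squashing the luminosity falls as $\rho_0^{-1}$, which corrects the known $\rho_0^{-3/2}$ law. For every sufficiently cold black hole, we prove that the Komar mass, the charge and the total luminosity determine the size of the extra dimension uniquely. This is false if the Abbott-Deser mass is used instead.

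*Introduction* — String theory requires extra dimensions, and a black hole whose horizon extends into them may reveal their size through its Hawking radiation [1]. The squashed Kaluza-Klein (KK) black holes of Ishihara and Matsuno [2] are a natural test case. They are 5-dimensional near the horizon, while far away the fifth direction is a twisted circle.

Ishihara and Soda [3] computed the low-energy s-wave emission of these black holes. In terms of the horizon radii $\rho_\pm$ and the squashing parameter $\rho_0$, they found

$$
L_{\rm IS}=\frac{1}{1920\pi\rho_+^2}\Big(1-\frac{\rho_-}{\rho_+}\Big)^4\Big(1+\frac{\rho_0}{\rho_+}\Big)^{-3/2}. \tag{1}
$$

They concluded that mass, charge and luminosity give the size of the circle. Chen, Wang and Su [4] extended the low-energy calculation to rotating holes, again taking the luminosity from the s-wave. Later work treated the quasinormal modes [5] and the tunneling picture [6]. We know of no estimate of the total luminosity with a controlled error.

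Such an estimate is needed. Equation (1) assumes wavelengths much longer than $\rho_0$, but the thermal wavelength grows only as $\sqrt{\rho_0}$. At strong squashing the assumption fails, and KK modes are emitted too. Moreover, to infer $\rho_0$ uniquely one needs the derivative of the true luminosity, including the contribution of every KK threshold.

In this paper we control both the total luminosity and its derivative. The results are Theorems 1–3 below. Our formula has two familiar ingredients: a product of left- and right-moving thermal factors [7] and a Coulomb factor [8]. What is new is the uniform control of the error over all modes and parameters, and the uniqueness theorem that follows from it.

*Squashed Kaluza-Klein Black Holes* — The metric is [2,3]

$$
ds^2=-F d\tau^2+\frac{K^2}{F}d\rho^2+\rho^2K^2d\Omega^2+\frac{r_\infty^2}{4K^2}(d\psi+\cos\theta\, d\phi)^2 ,
$$

with $F=(1-\rho_+/\rho)(1-\rho_-/\rho)$ and $K^2=1+\rho_0/\rho$. We allow all non-extremal holes: $0\le\rho_-<\rho_+$ and $\rho_0>-\rho_-$. The size of the circle, the Komar mass and the charge are given by

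$$
r_\infty^2=4(\rho_++\rho_0)(\rho_-+\rho_0),\qquad G_4M=\tfrac38(\rho_++\rho_-),\qquad G_4|Q|=\tfrac{\sqrt3}{2}\sqrt{\rho_+\rho_-},
$$

where $G_4$ is the 4-dimensional Newton constant. Thus $M$ and $Q$ fix $\rho_\pm$, and $r_\infty$ then increases strictly with $\rho_0$. We use the parameters

$$
d=\rho_+-\rho_-,\qquad a=\frac d{\rho_+}\in(0,1],\qquad b=\frac{d}{\rho_++\rho_0}\in(0,1).
$$

Extremality is $a\to0$, and strong squashing is $b\to0$ at fixed $a$. The temperature is $T=\sqrt{ab}/4\pi\rho_+$. We also put

$$
s=a^3+\sqrt{a^3b},\qquad \delta=a(a+b).
$$

Below, $C$ and $c$ are positive constants, independent of the black hole and of the mode, which may change from line to line. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided inequalities up to such constants.

*Mode Functions* — The modes of a minimally coupled massless scalar carry a frequency $\omega$, an angular momentum $\ell=0,\frac12,1,\dots$ and a KK momentum $\lambda=-\ell,\dots,\ell$. Each pair $(\ell,\lambda)$ occurs $2\ell+1$ times. With $z=(\rho-\rho_+)/d$, $D=z(1+z)$ and $\epsilon=\omega/4\pi T$, the radial equation of Ref. [3] becomes

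$$
D(DR')'+PR=0,\qquad P=\epsilon^2(1+az)^3(1+bz)-D\Big[\ell(\ell+1)-\lambda^2+\lambda^2\frac{(1+bz)^2}{1-b}\Big]. \tag{2}
$$

A mode radiates only above its threshold, that is, when

$$
\xi=\epsilon^2-\mu^2>0,\qquad \mu^2=\frac{\lambda^2b}{a^3(1-b)} .
$$

We assume this throughout. Dividing $P$ by $D$ gives

$$
P=\epsilon^2+\gamma z+D\,[k^2D+g(2z+1)+g_0], \tag{3}
$$

where

$$
\begin{aligned}
\gamma&=\epsilon^2-\epsilon_-^2,\qquad \epsilon_-^2=\epsilon^2(1-a)^3(1-b),\qquad k^2=a^3b\,\xi,\\
2g&=\epsilon^2(a^3+3a^2b-2a^3b)-\mu^2a^3(2-b),\\
g_0&=\epsilon^2(3a^2+3ab-a^3-3a^2b+a^3b)-\ell(\ell+1)-\mu^2a^3-g .
\end{aligned} \tag{4}
$$

The Coulomb parameter is $\eta=g/k$, in agreement with the asymptotics in Ref. [5]. For KK modes it can have either sign.

We write $N_0=1+\ell+\epsilon$ and $\mathcal L=\ln(2/a)+|\ln\xi|$. For $\lambda\ne0$, the identity $\lambda^2/(1-b)=\lambda^2+\mu^2a^3$ gives

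$$
\frac1{1-b}\le4N_0^2,\qquad \frac{\mu^2a^3}{N_0^2}\le b\le4\mu^2a^3 . \tag{5}
$$

Let $\Gamma$ be the greybody factor of a mode and $n=(e^{4\pi\epsilon}-1)^{-1}$. The total luminosity is

$$
L=\frac{ab}{2\pi\rho_+^2}\,\Lambda(a,b),\qquad \Lambda=\frac12\sum_{\ell,\lambda}(2\ell+1)\int_0^\infty\Gamma n\,d\xi . \tag{6}
$$

A dot will denote $b\,\partial_b$ at fixed $a,\xi,\ell,\lambda$. Holding $\xi$ fixed keeps every threshold at the endpoint of its integral.

*Greybody Factor of the s-Wave* — Take $\ell=\lambda=0$ and put $\theta=\epsilon^2\delta$. We restrict to $\epsilon\le\epsilon_0=c\,a^{-1/3}$, choosing $c$ so that $\theta\mathcal L$ is as small as needed below. By (4),

$$
\epsilon^2\le\theta/a^2,\quad \gamma\lesssim\theta/a,\quad |g_0|\lesssim\theta,\quad g\lesssim\theta a,\quad k^2\le\theta a^2 . \tag{7}
$$

In the variable $x=\ln(1+1/z)$, Eq. (2) reads $R_{xx}+PR=0$, with $D^{-1}=4\sinh^2(x/2)$ and $2z+1=\coth(x/2)$. We split the exterior at $x=a$. Each zone is a problem $\phi_{tt}+U\phi=0$ on $t\ge t_m$, which we compare with a solvable potential $U_0$:

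| zone | $t$ | $\phi$ | $t_m$ | $U$ | $U_0$ | $(\alpha,\beta)$ |
|---|---|---|---|---|---|---|
| 1, near | $x$ | $R$ | $a$ | $P$ | $\epsilon^2+\gamma/(e^t-1)$ | $(\epsilon,\gamma)$ |
| 2, far | $1/x$ | $R/x$ | $1/a$ | $x^4P$ | $k^2+2g/t$ | $(k,g)$ |

In each zone we need the wave $e^{i\alpha t}$ of unit amplitude at large $t$, up to the Coulomb phase. For $U_0$, its value $f$ at $t=0$ is the Hulthén or Coulomb Jost function [9]. With $B(y)=2\pi y/(e^{2\pi y}-1)$,

$$
|f_1|^{-2}=\frac{B(\epsilon+\epsilon_-)B(\epsilon-\epsilon_-)}{B(2\epsilon)},\qquad |f_2|^{-2}=B(-\eta). \tag{8}
$$

For $|\arg t|\le\pi/4$, Eqs. (3) and (7) give the same estimates in both zones:

$$
|U_0|\asymp\alpha^2+\frac{\beta}{|t|},\qquad \alpha^2t_m^2+\beta t_m\lesssim\theta,\qquad |U-U_0|\lesssim\frac{\theta}{|t|^2}\quad(|t|\ge t_m). \tag{9}
$$

We now work on the ray $t=e^{i\pi/4}r$, where the required solution decays. On this ray $|\arg U_0|\le\pi/4$. In the near zone this follows from $U_0=\epsilon_-^2+\gamma/(1-e^{-t})$.

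The coefficients $\gamma$, $k^2$ and $g$ are affine in $b$ with non-negative coefficients. We may therefore move $b$ within a complex disc of radius $cb$, keeping (9) and $|\arg U_0|\le\pi/3$. The two terms of the quadratic form then lie in a sector of opening less than $\pi$, so

$$
\Big|\int\big(|\phi_r|^2-iU_0|\phi|^2\big)dr\Big|\gtrsim\|\phi\|^2:=\int\big(|\phi_r|^2+|U_0||\phi|^2\big)dr .
$$

Let $r_0=1/(\alpha+\beta)$ and $\varrho(r)=\min(r,\sqrt{rr_0})$. Since $|U_0|\gtrsim1/(rr_0)$ for $r\ge r_0$, any $\phi$ with $\phi(0)=0$ satisfies $|\phi(r)|^2\lesssim\varrho(r)\|\phi\|^2$.

Extend $U$ by zero to $r<t_m$, and put $w=U-U_0$. By (9), $|w|\lesssim\theta/[r\max(r,t_m)]$. Using $g\ge\epsilon^2a^3/2$, we find

$$
\int|w|\varrho\,dr\lesssim\theta\,[1+\ln_+(r_0/t_m)]\lesssim\theta\mathcal L .
$$

The form thus remains coercive for all potentials $U_0+\upsilon w$ with $0\le\upsilon\le1$. Their Dirichlet Green functions therefore obey $|G_\upsilon(r,r)|\lesssim\varrho(r)$. The logarithmic $\upsilon$-derivative of the Jost function has modulus $|\int wG_\upsilon(r,r)\,dr|$. Hence the decaying solution for $U$, which is linear for $r<t_m$, has there the form

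$$
\phi=\tilde f\,(1+\sigma t/t_m),\qquad \tilde f=f\,[1+O(\theta\mathcal L)].
$$

To bound $\sigma$, apply coercivity to $\phi/\tilde f-\varphi$, where $\varphi=(1-r/r_0)_+$. This gives

$$
|\sigma|\lesssim t_m\int\big(|\varphi_r|^2+|U|\varphi^2\big)dr\lesssim t_m(\alpha+\beta\mathcal L)+\theta\lesssim\sqrt\theta+\theta\mathcal L .
$$

We return to the real axis along the arc $|t|=t_m$, on which $|t^2U|\lesssim\theta$. This changes $\ln\tilde f$ and $\sigma$, defined now by the tangent line to $\phi$, by $O(\theta)$. The Wronskian of the near and far solutions at $x=a$ is therefore

$$
W=\tilde f_1\tilde f_2(1-\sigma_1\sigma_2)=f_1f_2\,[1+O(\theta\mathcal L)].
$$

The ratio $W/f_1f_2$ is analytic in the disc, so Cauchy's inequality bounds its derivative as well. For real $b$ we have $\Gamma=4\epsilon k/|W|^2$. Thus, for $\epsilon\le\epsilon_0$, we obtain

$$
\Gamma n=\mathcal F e^{\Delta},\qquad \mathcal F=\frac k\pi B(\epsilon+\epsilon_-)B(\epsilon-\epsilon_-)B(-\eta),\qquad |\Delta|+|\dot\Delta|\lesssim\epsilon^2\delta\,\mathcal L . \tag{10}
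$$

We also need

$$
0\le\dot{\mathcal F}/\mathcal F\lesssim1+\epsilon^2, \tag{11}
$$

which holds for all $\epsilon$. The factor $kB(-\eta)=2\pi g/(1-e^{-2\pi g/k})$ is homogeneous of degree one and increasing in both $k$ and $g$, while $\dot k=k/2$ and $0\le\dot g\le g$. The product of the other two Bose factors is inversely proportional to the mean of $H'$ over $[\epsilon_-^2,\epsilon^2]$, where $H(y)=\cosh 2\pi\sqrt y$. Since $0\le H''\lesssim H'$ and $0\le-b\,\partial_b\epsilon_-^2\le\epsilon^2$, Eq. (11) follows.

*Greybody Factors of All Modes* — We next bound $\Gamma$ and $\dot\Gamma$ for every mode at every frequency above threshold. With $t=\ln z$ and $\psi=\sqrt{1+z}\,R$, Eq. (2) becomes

$$
\psi_{tt}+q\psi=0,\qquad q=q_1-\frac{z}{4(1+z)^2},\qquad q_1=\frac{P-D/4}{(1+z)^2}.
$$

By (3), $q=k^2z^2+2gz+O(N_0^2)$ for ${\rm Re}\,z\ge0$, and $q=\epsilon^2+O(N_0^2z)$ for $0<z\le1$.

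The essential fact is that there is only one barrier. The quartic $P-D/4$ is non-negative at $z=-1$, negative at $z=-1/b$, and positive at $z=-\infty$. Two of its roots are therefore negative. Hence the set of $z>0$ with $q_1<0$ is a single interval, possibly empty.

Let $u$ be ingoing at the horizon and $v$ outgoing at infinity. Put $m_-=u_t/u$ and $m_+=-v_t/v$. Let $p_-=|u|^2$ and $p_+=|v|^2$ at unit flux, so that ${\rm Im}\,m_\pm=-1/p_\pm$. For $t\le t'$ the Green function is $G(t,t')=u(t)v(t')/(u_tv-uv_t)$, and

$$
\Gamma=\frac{4|G(t,t')|^2}{p_-(t)p_+(t')}\le1,\qquad |G(t,t)|=\frac1{|m_-+m_+|}\le\min(p_-,p_+). \tag{12}
$$

Set $\eta_-=\max(0,-\eta)$, $g_+=\max(0,g)$ and $N=N_0+\eta_-$. Fix a large constant $A$, and define $z_\pm=e^{t_\pm}$ by

$$
z_-=\frac1{AN^2},\qquad k^2z_+^2+g_+z_+=A^2N^2 .
$$

Then $z_+\ge1$, and $|q|\lesssim N^2$ on $[t_-,t_+]$. If $\mu\le\epsilon/2$, then $g\ge\epsilon^2a^3/4$. Otherwise (5) gives $k\ge a^3\xi/2N$. In both cases $z_+\lesssim N^2/a^3\xi$, so

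$$
h:=t_+-t_-\lesssim\ln(2N)+\mathcal L .
$$

We write $\Pi$ for any expression of the form $C(N\mathcal L)^C$. The size of $\dot q$ is measured by

$$
Z=k^2z_+^2+|\dot g|z_++|\dot\gamma|+|\dot g_0|+N_0^2|\dot\epsilon|/\epsilon ,
$$

in the sense that $|\dot q|\lesssim Z(1+|z/z_+|^2)$. The points $t_\pm$ are held fixed when differentiating.

**(i) Near zone.** For $t\le t_-$, write $u=e^{-i\epsilon t}\hat u$. Then

$$
\hat u(t)=1-\int_{-\infty}^t\frac{e^{2i\epsilon(t-t')}-1}{2i\epsilon}\,(q-\epsilon^2)\,\hat u\,dt' .
$$

The kernel is bounded by $t-t'$, so $\hat u-1$ and $\hat u_t$ are $O(1/A)$. Using also the differentiated equation, we find at $t_-$

$$
p_-\asymp1/\epsilon,\qquad |m_-|\lesssim N,\qquad |\dot m_-|+|\dot p_-/p_-|\lesssim Z . \tag{13}
$$

**(ii) Far zone.** Follow the path from $t_+$ to $t_++i\pi/4$ and then horizontally to infinity. Near this path, $q=(k^2z^2+2g_+z)[1+O(1/A)]$. Along it, $\exp(i\int\sqrt q\,dt)$ decays at a rate comparable to $|q|^{1/2}\gtrsim N|z/z_+|^{1/2}$.

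On a path of monotone decay, the Liouville-Green theorem [10] bounds the relative error of $v\simeq q^{-1/4}\exp(i\int\sqrt q\,dt)$, and of its derivative, by $e^{\mathcal V}-1$. Here $\mathcal V=\int|q^{-1/4}(q^{-1/4})_{tt}\,dt|=O(1/AN)$. Thus $m_+=-i\sqrt q\,[1+O(1/A)]$ at $t_+$. Also $\dot m_+=-v(t_+)^{-2}\int\dot q\,v^2dt$ along the path. Hence at $t_+$

$$
|m_+|\asymp1/p_+\asymp N,\qquad |\dot m_+|+|\dot p_+/p_+|\lesssim Z . \tag{14}
$$

**(iii) Intermediate zone.** Let $[t_1,t_2]$ be the part of the barrier in $[t_-,t_+]$, with $t_1=t_2=t_-$ if there is none. On the rest of $[t_-,t_+]$ define

$$
\nu^2=q_1+\frac z{(1+z)^2}+\frac1{h^2},\qquad E=\nu|\psi|^2+\frac{|\psi_t|^2}{\nu}.
$$

The wave equation gives $|E_t|\le(|\nu_t|+\nu^2-q)E/\nu$, and

$$
\int\frac{\nu^2-q}{\nu}\,dt\le\frac54\int\frac{\sqrt z}{1+z}\,dt+1\le\frac{5\pi}4+1 .
$$

Since $\nu^2$ is a quartic divided by $(1+z)^2$, it has at most five intervals of monotonicity. Moreover $1/h\le\nu\lesssim N$. So $E$ changes by at most a factor $C(Nh)^5$ on either side of the barrier. With (13) and (14), this yields

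$$
p_-\le\Pi/\epsilon\ \text{ on }[t_-,t_1],\qquad p_+\le\Pi\ \text{ on }[t_2,t_+]. \tag{15}
$$

Inside the barrier $q\le0$, so the modulus of any solution is convex. Subtract from $G$ the Dirichlet Green function of $[t_1,t_2]$, which lies between $0$ and $h$. The remainder solves the homogeneous equation in each variable, so it is bounded by the corner values $|G(t_i,t_j)|$. Equations (12) and (15) control these. Therefore

$$
|G(t,t)|\le\Pi/\epsilon\qquad(t_-\le t\le t_+). \tag{16}
$$

**(iv) The derivative.** Differentiate (12) with $t=t_-$ and $t'=t_+$. Using $G(t_-,t)G(t,t_+)=G(t_-,t_+)G(t,t)$, we get

$$
\frac{\dot\Gamma}{\Gamma}=2\,{\rm Re}\int_{t_-}^{t_+}\dot q\,G(t,t)\,dt-\sum_\pm\Big[\frac{\dot p_\pm}{p_\pm}+2\,{\rm Re}\,\big(\dot m_\pm G(t,t)\big)\Big]_{t=t_\pm}.
$$

By (13), (14) and (16),

$$
|\dot\Gamma|\le\Pi Z\,\Gamma/\epsilon . \tag{17}
$$

To bound $Z$, note that $2\epsilon\dot\epsilon=\mu^2/(1-b)$. Equations (4) and (5) then give

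$$
|\dot\epsilon|/\epsilon\lesssim N_0^2\mu^2/\epsilon^2,\qquad |\dot g|+|\dot g_0|+|\dot\gamma|\lesssim N_0^2(b+\mu^2). \tag{18}
$$

Writing $2g=\xi(a^3+3a^2b-2a^3b)+\mu^2(3a^2b-a^3-a^3b)$ and using (5) again, we also find

$$
|\dot g|\lesssim\xi a^2b+N_0^4\mu^2a^3\lesssim N_0^5\,k\epsilon/\sqrt\xi .
$$

Since $kz_+\le AN$, it follows that $Z\le\Pi\epsilon/\sqrt\xi$. Hence

$$
|\dot\Gamma|\le\Pi\,\Gamma/\sqrt\xi . \tag{19}
$$

This singularity is integrable at threshold, even where the Coulomb term changes sign.

**(v) Tunneling.** Let $S$ be the value at $t_2$ of the solution with data $(0,1)$ at $t_1$. At unit flux, $|{\rm Im}\,\bar u(t_1)u(t_2)|=S$, so $S^2\le p_-(t_1)p_-(t_2)$. By (12),

$$
\Gamma\le\frac{4p_+(t_2)}{p_-(t_2)}\le\frac{4p_-(t_1)p_+(t_2)}{S^2}.
$$

Suppose that $q_1\le-\kappa^2$ on a $t$-interval of length $h'$ in $z\ge1$. Comparison gives $S\ge\sinh(\kappa h')/\kappa$, and so

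$$
\Gamma\le\Pi\,\epsilon^{-1}e^{-2\kappa h'} . \tag{20}
$$

For $\kappa h'\le1$ this bound follows directly from $\Gamma\le1$.

We apply (20) twice. Put $j=\ell+\frac12$ and $y=\epsilon/j$. From (2),

$$
q_1\le\frac z{1+z}\Big[4\epsilon^2\Big(\frac1z+sz+s^2z^2\Big)-j^2\Big].
$$

Thus $q_1\le-(0.9j)^2$ for $A(1+y)^2\le z\le1/[Asy(1+y)]$. This gives

$$
\Gamma\le\Pi\,\epsilon^{-1}\vartheta^{1.8j},\qquad \vartheta=\min\{1,\,A^2sy(1+y)^3\}.
$$

If $\eta_-\le AN_0$, we may replace $N$ by $N_0$ in $\Pi$. Otherwise $q_1\le-\eta_-^2/2$ for $\eta_-\le kz\le3\eta_-/2$, which gives $\Gamma\le\Pi\epsilon^{-1}e^{-c\eta_-}$. In that case we take the geometric mean of the two bounds with weights $35/36$ and $1/36$. The exponential absorbs all powers of $\eta_-$. Together with (19), we obtain for every mode

$$
\Gamma+|\dot\Gamma|\lesssim(N_0\mathcal L)^C\,\epsilon^{-1}\xi^{-1/2}\,\vartheta^{7j/4}. \tag{21}
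$$

*Hawking Luminosity* — We can now perform the sum (6). We have $n\le e^{-2\pi\epsilon}/4\pi\epsilon$ and $|\dot n|\lesssim N_0^3n$. Also $\vartheta\le1/2$ once $j\ge C\epsilon$. For $j\ge j_0$, with $j_0=1$ or $3/2$, it follows that

$$
\vartheta^{7j/4}\lesssim[s\epsilon(1+\epsilon)^3]^{7j_0/4}e^{\epsilon-cj}.
$$

For massless modes with $\ell\ge1$ we take $j_0=3/2$. For KK modes we take $j_0=1$ and use $s\le2a^3N_0$, which follows from (5). Then (21) gives, for every mode except the s-wave,

$$
\Gamma n+|b\,\partial_b(\Gamma n)|\lesssim\big(s^{21/8}+a^{21/4}\big)\,\mathcal L^C\,\xi^{-5/8}e^{-\sqrt\xi-cj}. \tag{22}
$$

This majorant is integrable and summable, which justifies differentiating (6) term by term. Since $s\lesssim\min(\delta,a^{3/2})$ and $s\delta\ge a^5$, all these modes together contribute $O(s\delta)$ to $\Lambda$ and to $\dot\Lambda$. By (21), the s-wave with $\epsilon>\epsilon_0$ contributes $O(e^{-ca^{-1/3}})=O(s\delta)$.

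For the remaining part we use (10). Define $\Lambda_*=\int_0^\infty\mathcal F\,\epsilon\,d\epsilon$. We have

$$
\mathcal F\asymp(k+g)(1+\epsilon+\epsilon_-)(1+\epsilon-\epsilon_-)e^{-4\pi\epsilon},\qquad s\min(\epsilon,\epsilon^2)\lesssim k+g\lesssim s\max(\epsilon,\epsilon^2).
$$

Hence $\Lambda_*\asymp s$, and the range $\epsilon\le\epsilon_0$ alone contributes at least $cs$. By (11), the range $\epsilon>\epsilon_0$ contributes $O(s\delta)$ to $\Lambda_*$ and to $\dot\Lambda_*$. Combining these facts with (10) and (11), we find

$$
\Lambda\asymp\Lambda_*\asymp s,\qquad \dot\Lambda_*\ge0,\qquad |\Lambda-\Lambda_*|+|\dot\Lambda-\dot\Lambda_*|\lesssim s\,\delta\ln(2/a). \tag{23}
$$

Equation (1) corresponds to $\Lambda=\sqrt{a^3b}/960$. Returning to physical variables, we have proved the following.

**Theorem 1.** *Let $\beta_\pm=\rho_\pm^{3/2}(\rho_\pm+\rho_0)^{1/2}/d$, and define*

$$
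L_*=\frac{d}{2\pi^2}\int_0^\infty\omega^2\,B\big(\omega(\beta_++\beta_-)\big)\,B\big(\omega(\beta_+-\beta_-)\big)\,B\big(-\omega(\rho_++\rho_-+\tfrac12\rho_0)\big)\,d\omega . \tag{24}
$$

*For every non-extremal squashed black hole, the total luminosity satisfies*

$$
L\asymp L_*\asymp(1+\chi)\,L_{\rm IS},\qquad \Big|\frac{L}{L_*}-1\Big|\le C\,a(a+b)\ln\frac2a ,
$$

*where $\chi=\sqrt{a^3/b}=4\pi T(\rho_++\rho_0)$.*

Next let $b\to0$, with $a$ bounded below by a positive constant. For fixed $\ell,\lambda,\xi$, we have $\mu^2=O(b)$, $k^2=O(b)$ and $g\to\xi a^3/2>0$. So $z_+$ stays bounded, and (18) gives $Z=O(b)$. By (17), $b\,\partial_b(\Gamma n)\to0$.

Step (ii) also holds at $k=0$ when $g>0$, so $\Gamma$ tends to the greybody factor of Eq. (2) at $b=0$. Equations (10), (11), (21) and (22) supply majorants independent of $b$. Dominated convergence then gives, uniformly in such $a$,

$$
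\Lambda(a,b)\to\Lambda(a,0)>0,\qquad \dot\Lambda\to0 . \tag{25}
$$

At $b=0$, Eq. (2) is the radial equation of the 5-dimensional Reissner-Nordström black hole, with $r^2=r_+^2(1+az)$ and angular momentum $2\ell$. The multiplicity $(2\ell+1)^2$ also agrees. This proves the next statement.

**Theorem 2.** *At fixed $M$ and $Q$, as $\rho_0\to\infty$,*

$$
L=\frac{a^2\Lambda(a,0)}{2\pi\rho_+(\rho_++\rho_0)}\,[1+o(1)],\qquad \Lambda(a,0)\asymp a^3 .
$$

*The leading term is the total luminosity of the 5-dimensional Reissner-Nordström black hole with horizon radii $2\sqrt{\rho_\pm(\rho_++\rho_0)}$.*

Finally, (6) gives $\partial\ln L/\partial\ln b=1+\dot\Lambda/\Lambda$. By (23), there is a constant $a_0>0$ such that this is at least $1/2$ for $a\le a_0$ and all $b$. By (25), there is a constant $b_0>0$ such that the same holds for $a>a_0$ and $b\le b_0$.

For $a>a_0$, Theorem 1 gives $L\rho_+^2\gtrsim a_0^4\,b$. A small enough value of $L\rho_+^2$ can therefore occur only in the interval $b\le b_0$, where $L$ is strictly monotone. We arrive at the uniqueness theorem.

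**Theorem 3.** *There are universal constants $a_0,b_0,c_0>0$ with the following properties.*

1. *If $a\le a_0$ or $b\le b_0$, and in particular if $4\pi T\rho_+\le\sqrt{a_0b_0}$, then at fixed $M$ and $Q$*
$$
\frac{\partial\ln L}{\partial\ln(\rho_++\rho_0)}\le-\frac12 .
$$
2. *If the observed values satisfy $a\le a_0$ or $L\rho_+^2\le c_0$, then $M$, $|Q|$ and $L$ determine $r_\infty$ uniquely among all squashed black holes. Within this range, at given $M$ and $Q$, an error $\Delta\ln L$ changes $\ln(\rho_++\rho_0)$ by at most $2|\Delta\ln L|$.*

*Discussion* — Theorem 1 shows that the low-energy formula (1) has the right order of magnitude exactly when $\chi\lesssim1$. At strong squashing it is too small by a factor that grows as $\sqrt{\rho_0}$.

The crossover between the two regimes is explicit. When $a,b\to0$, we have $\epsilon_-\to\epsilon$ and $\eta-\epsilon\chi/2\to0$. Equation (24) then gives, uniformly in $\chi$,

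$$
\frac L{L_{\rm IS}}=[1+o(1)]\,\frac{15}{\pi^4}\int_0^\infty\frac{x^3}{e^x-1}\,\frac{\chi x/4}{1-e^{-\chi x/4}}\,dx .
$$

The normalized integral equals $1$ at $\chi=0$ and grows as $90\zeta(5)\chi/\pi^4$. Expanding (24) instead at fixed $K_+=K(\rho_+)$ gives the first correction to (1) near extremality:

$$
\frac L{L_{\rm IS}}=1+a\Big[\frac94+\frac3{4K_+^2}+\frac{45\zeta(5)}{\pi^4}\frac{(K_+-1)^3}{K_+^2}\Big]+O\Big(a^2\ln\frac2a\Big).
$$

The choice of mass in Theorem 3 matters. The Abbott-Deser mass of these black holes is $(\rho_0+2\rho_++2\rho_-)/4G_4$, which differs from the Komar mass [11]. Fix this mass and the charge by setting $\rho_0+2\rho_++2\rho_-=4$ and $\rho_+\rho_-=w^2$, with $w$ small. As $\rho_+$ decreases from $\sqrt w$ to $w$, both $\rho_0$ and $r_\infty^2=4w^2+8\rho_0+2\rho_0^2$ increase strictly.

By Theorem 1, $L\asymp w^{-1/2}$ at $\rho_+=\sqrt w$, $L\asymp w^{-1}$ at $\rho_+=2w$, and $L\to0$ as $\rho_+\to w$. The majorants above show that $L$ is continuous, so its initial value is attained a second time. Hence two black holes with different $r_\infty$ can have the same Abbott-Deser mass, charge and luminosity.

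Our results concern a free scalar field on a fixed background, and we have not evaluated the universal constants. We have not proved uniqueness in the remaining warm region, where $a>a_0$ and $b>b_0$. There, Theorem 1 fixes $\rho_++\rho_0$ only up to a universal factor. It would be interesting to settle this region, and to extend the analysis to rotating black holes and to fields with spin.
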